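# Exact tail asymptotics for fractional derivatives of the Feigenbaum measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frisch, Khanin and Matsumoto predicted, and observed numerically, that fractional derivatives of the integrated Feigenbaum measure have power-law tails. We prove their prediction in a sharper form. For every order above the smallest Hölder exponent $a_0$, even integers excepted, both tails of the probability density are asymptotic to the same pure power, with a relative error that decays as a power. This holds throughout the period-doubling universality class, and the amplitude is a universal multiple of a limiting partition function. Finite resolution multiplies the cumulative tail by an error function whose position and width we determine. At the order $a_0$ itself, the tail for the Feigenbaum map is exponential, with an explicit rate.

**Keywords:** period doubling, multifractals, thermodynamic formalism, renewal theory.

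## 1. Introduction

Let $D^a$ denote multiplication by $|k|^a$ in Fourier space. Frisch and Matsumoto [1] argued that a multifractal function $u$ with structure-function exponents $\zeta_p$ should satisfy

$$
\mathrm{Prob}\{|D^au|>\xi\}\propto \xi^{-p_\star},\qquad \zeta_{p_\star}=ap_\star . \tag{1}
$$

They also argued that the extent of this law at finite resolution is governed by the multifractality parameter $C(a)=a-\zeta'_{p_\star}$. Frisch, Khanin and Matsumoto [2] considered the integral $u$ of the Feigenbaum invariant measure, for which $\zeta_p$ follows from the thermodynamic formalism of Ref. [3]. They supported (1) by a heuristic argument and by simulations for five orders $a\le1$. They left the proof open, the obstacle being the nonlocality of $D^a$.

We know of two rigorous results bearing on (1) for this measure. The interpretation of $\zeta_p/p$ as a critical Sobolev exponent [4] identifies, for $a<1$, the order at which moments of $D^au$ diverge. It does not give the asymptotics of the tail. For $a=1$ the derivative is the Hilbert transform of a singular probability measure, and the classical extension of Boole's identity gives the exact tail $2/(\pi\xi)$ (see Ref. [5]).

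Here we prove that

$$
\mathrm{Leb}\{|D^au|>\xi\}=\mathcal B\,\xi^{-p_\star}\bigl(1+O(\xi^{-\delta})\bigr),\qquad \mathcal B,\delta>0,
$$

for all $a>a_0\approx0.378$ other than even integers. Thus no log-periodic factor appears, despite the discrete scale invariance of the attractor, and the law continues beyond $a=1$. We also treat the density, the dependence of $\mathcal B$ on the map, finite resolution, and the orders $a\le a_0$. The precise statements are I–IV in Section 3.1.

The analogy with Kesten's random maps [6] was pointed out in Ref. [1]. Our treatment of the moments adapts Goldie's implicit renewal method [7], in a Mellin-transform form related to Ref. [8]. Transfer operators replace independence, as in Lalley's renewal theory [9]. The decay estimate for these operators follows the method of Dolgopyat [10] and Naud [11]. For Kesten maps, Gaussian laws for exceedance times [12] and exponential tails at threshold [13] are known. What makes this approach work for $D^a$ is that a smooth change of variable multiplies it by a local factor, up to an operator of lower order. That operator is still nonlocal, but it produces a thinner tail.

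Section 2 develops the thermodynamic formalism, including complex temperatures. Section 3 states and proves the results on fractional derivatives. Section 4 lists what remains open. We write $f\lesssim f'$ when $f\le \mathrm{const}\cdot f'$, and $f\asymp f'$ when both inequalities hold.

## 2. Thermodynamic formalism at real and complex temperature

### 2.1 The attractor as a limit set

The Feigenbaum map satisfies

$$
g(x)=-\gamma^{-1}g(g(\gamma x)),\qquad g(0)=1,\qquad \gamma=-g(1)=0.3995\ldots \tag{2}
$$

It is even, real-analytic and concave on $[-1,1]$, with $g''(0)<0$ [14, 15]. Its attractor $A$ is the limit set of the two maps

$$
T_0x=-\gamma x,\qquad T_1x=g^{-1}(-\gamma x)
$$

of $I=[-\gamma,1]$, where $g^{-1}$ takes values in $[0,1]$ [16, 17]. The images $I_0=[-\gamma,\gamma^2]$ and $I_1=[g(\gamma),1]$ are separated by an open gap $G$.

For a binary word $w$ of length $|w|=n$, put $T_w=T_{w_1}\circ\dots\circ T_{w_n}$, $I_w=T_wI$ and $G_w=T_wG$. The map $g$ permutes the $2^n$ sets $A\cap I_w$ cyclically, and its invariant measure $\mu_0$ gives each of them mass $2^{-n}$.

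Differentiating (2) gives $g'(x)=-g'(g(\gamma x))g'(\gamma x)$. Letting $x\to0$ yields $g'(1)=-1/\gamma$. Setting $x=1$ yields $|g'(g(\gamma))g'(\gamma)|=1/\gamma$. By concavity $g(\gamma)\ge1-\gamma-\gamma^2>\gamma$, so $|g'(g(\gamma))|\ge\gamma^{-1/2}$. Hence

$$
\gamma^2=T_1'(1)\le T_1'\le\gamma^{3/2}. \tag{3}
$$

By concavity and analyticity, $T_1'$ is strictly decreasing. Bounded distortion gives

$$
|T_w'|\asymp|I_w|\asymp|G_w|,\qquad |I_{vw}|\asymp|I_v||I_w|,\qquad \mathrm{dist}(I_w,A\setminus I_w)\gtrsim|I_w|. \tag{4}
$$

### 2.2 Free energy and the tail exponent

For complex $z$ and $j\in\{0,1\}$, define

$$
\mathcal L_{z,j}f=(-1)^j|T_0'|^z f\circ T_0+|T_1'|^z f\circ T_1
$$

on the Hölder space $C^\epsilon(I)$, $0<\epsilon\le1$. The case $\epsilon=1$ means Lipschitz functions.

We use the Ruelle–Perron–Frobenius theorem in the following standard form [11, 18]. For real $\beta$, the operator $\mathcal L_{\beta,0}$ has a simple leading eigenvalue $e^{F(\beta)}$, and the rest of its spectrum lies in a smaller disc. The eigenfunction $e_\beta$ is positive and Lipschitz. The eigenmeasure $\nu_\beta$ is a probability on $A$, and we normalize $\nu_\beta(e_\beta)=1$. Moreover,

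$$
\nu_\beta(I_w)\asymp|I_w|^\beta e^{-|w|F(\beta)},\qquad \sum_{|w|=n}|I_w|^\beta\asymp e^{nF(\beta)}. \tag{5}
$$

The free energy $F$ is analytic and decreasing. One has $F''>0$ unless the potential is cohomologous to a constant. This is excluded here, since the fixed points of $T_0$ and $T_1$ have different contraction rates.

The structure-function exponents are [2]

$$
\zeta_p=1-F^{-1}(p\ln2).
$$

Thus $\zeta''_p<0$. Also $\zeta_0>0$, because $F(1)\le\ln(2\gamma)<0$.

The word $1^n$ shows that $F(\beta)\ge2\beta\ln\gamma$, while (3) gives $F(\beta)\le\ln2+2\beta\ln\gamma$ for $\beta\le0$. Strict convexity then implies $F'>2\ln\gamma$ and $F(\beta)>2\beta\ln\gamma$ everywhere. Put

$$
a_0=\frac{\ln2}{2\ln(1/\gamma)},\qquad \Lambda(s)=F(1-as)-s\ln2 .
$$

The function $\Lambda$ is strictly convex, $\Lambda(0)<0$, and $\Lambda(s)=0$ is equivalent to $\zeta_s=as$.

If $0<a\le a_0$, then $\Lambda'<0$, and we set $p_\star(a)=\infty$. If $a>a_0$, then $\Lambda(1/(a-a_0))>0$. There is therefore a unique positive zero $p=p_\star(a)$, and

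$$
\Lambda'(p)>0,\qquad p(a-a_0)<1,\qquad p_\star(a')>p\ \text{ for }0<a'<a. \tag{6}
$$

The last inequality holds because $\Lambda(s)$ increases strictly with $a$ when $s>0$. Finally, for $a>a_0$ we have $\gamma^a<2^{-1/2}$, so (3) and $\gamma<0.4$ give

$$
e^{\Lambda(-1)}\le2\bigl(\gamma^{1+a}+\gamma^{3(1+a)/2}\bigr)\le\sqrt2\,(\gamma+\gamma^{3/2})<1. \tag{7}
$$

### 2.3 Decay at complex temperature

Fix $t_1>0$ and let $\beta$ range over a compact set. We show that there is $\rho<1$ such that

$$
\|\mathcal L_{\beta+it,j}^nf\|_\infty\lesssim(1+|t|)\,\rho^ne^{nF(\beta)}\|f\|_{C^\epsilon}\quad\text{if } j=1\text{ or }|t|\ge t_1. \tag{8}
$$

The method is that of Refs. [10, 11]. We give the proof because we need both the sign $(-1)^j$ and uniformity in $\beta$.

For $|w|=n$, put $q_w=e^{-nF(\beta)}|T_w'|^\beta(e_\beta\circ T_w)/e_\beta$ and $\tau_w=\ln|T_w'|$. The normalized operators are

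$$
Q^nf=\sum_{|w|=n}q_w\,f\circ T_w,\qquad Q_t^nf=\sum_{|w|=n}\pm\, q_we^{it\tau_w}f\circ T_w,
$$

with one factor $(-1)^j$ for each zero in $w$. We have $Q1=1$, and $Q$ preserves integrals against $\mu_\beta=e_\beta\nu_\beta$. Let $L\ge1$ bound the Lipschitz constants of all $\ln q_w$ and $\tau_w$. Then

$$
\|Q_t^nf\|_\infty\le\|f\|_\infty,\qquad \mathrm{Lip}(Q_t^nf)\le\gamma^n\mathrm{Lip}f+L(1+|t|)\|f\|_\infty. \tag{9}
$$

It suffices to treat Lipschitz $f$. The Hölder case follows, with a larger $\rho<1$, by smoothing $f$ at scale $\rho^{n/2}$ and applying the first inequality in (9) to the remainder.

*Bounded $t$.* By (9), the essential spectral radius of $Q_t$ is at most $\gamma$ [19]. By compactness of the parameter range, we need only exclude $Q_tf=\omega f$ with $|\omega|=1=\|f\|_\infty$.

For such an $f$ we have $|f|\le Q^n|f|\to\int|f|\,d\mu_\beta$, so $|f|=1$ on $A$. Equality in the triangle inequality gives

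$$
(-1)^j\gamma^{it}f\circ T_0=\omega f=e^{it\tau_1}f\circ T_1\quad\text{on }A.
$$

Evaluating at $0$ gives $\omega=(-1)^j\gamma^{it}$. Hence $f\circ T_0=f$ on $A$, so $f$ is constant there. Then $e^{it\tau_1}=\omega$ on the infinite set $A$. Since $\tau_1$ is strictly monotone, this forces $t=0$ and $j=0$, which is the excluded case.

*Large $t$.* Let $|t|\ge4L$ and $E=2L+10$. Call a pair $(f,H)$ of functions on $A$ admissible if

$$
H>0,\qquad |f|\le H,\qquad \mathrm{Lip}(\ln H)\le|t|,\qquad \mathrm{Lip}(f/H)\le E|t|.
$$

We shall find $m$ and $\eta'>0$, independent of $t$, such that every admissible pair yields an admissible pair $(Q_t^mf,\tilde H)$ with

$$
\int\tilde H^2d\mu_\beta\le(1-\eta')\int H^2d\mu_\beta. \tag{10}
$$

Since $T_1''$ has finitely many zeros, it does not vanish on some $I_v$. Consider the words $w^0=0\cdots00v$ and $w^1=0\cdots01v$ of length $m$. The phase

$$
\tau=\tau_{w^1}-\tau_{w^0}=\ln T_1'\circ T_v-\ln\gamma
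$$

is independent of $m$ and satisfies $0<k\le|\tau'|\le2L$ for some $k$.

Cover $A$ by the maximal intervals $J=I_w$ of length at most $1/(2L|t|)$, and call $I_{w0}$ and $I_{w1}$ the halves of $J$. By (4), any two distinct halves are at distance at least $c_1/|t|$, with $c_1>0$ fixed. For $x,y$ in different halves of the same $J$,

$$
|e^{it\tau(x)}-e^{it\tau(y)}|\ge c_2:=kc_1/2.
$$

Note that $c_2\le1/2$. Choose $m>|v|$ with $E\gamma^m\le c_2/8$.

Write $Q_t^mf=\sum_{|w|=m}H_wz_w$, where

$$
H_w=q_w\,H\circ T_w,\qquad z_w=\pm e^{it\tau_w}(f/H)\circ T_w .
$$

Then $\mathrm{Lip}(\ln H_w)\le|t|/2$, $|z_w|\le1$ and $\mathrm{Lip}\,z_w\le(L+1)|t|$.

The product $\Psi=z_{w^1}\overline{z_{w^0}}$ is $e^{it\tau}$ times a function whose oscillation on $J$ is at most $c_2/4$. It follows that $|\Psi-1|\ge c_2/8$ throughout at least one half of $J$, which we call good. Otherwise there would be points $x,y$ in different halves with $|\Psi(x)|\ge1/2$ and

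$$
c_2/4>|\Psi(x)-\Psi(y)|\ge c_2/2-c_2/4.
$$

On the good half $\mathrm{Re}\,\Psi\le1-c_2^2/128$. Expanding the square of the left side below gives

$$
|H_{w^0}z_{w^0}+H_{w^1}z_{w^1}|\le H_{w^0}+H_{w^1}-\frac{c_2^2}{256}\min(H_{w^0},H_{w^1}).
$$

One of $H_{w^0},H_{w^1}$ is at most $e$ times this minimum throughout the good half. For that word, set $\omega_w=1-\eta$ on that half. Set $\omega_w=1$ in all other cases. Here $\eta=\min\{1/2,\ c_1/4,\ c_2^2/(256e)\}$.

Let $\tilde H=\sum\omega_wH_w$. Then $|Q_t^mf|\le\tilde H$. Since $\mathrm{Lip}(\ln\omega_w)\le|t|/2$, we also have $\mathrm{Lip}(\ln\tilde H)\le|t|$. The ratios $H_w/\tilde H$ have sum at most $2$, and their logarithms are $2|t|$-Lipschitz. Therefore

$$
\mathrm{Lip}(Q_t^mf/\tilde H)\le8|t|+2(L+1)|t|=E|t|,
$$

and the new pair is admissible.

By Cauchy–Schwarz, $\tilde H^2\le(\sum\omega_w^2q_w)\,Q^m(H^2)$. The first factor is at most $1$, and is uniformly less than $1$ on good halves. The second varies by a bounded factor on each $J$. By (5), the good half carries a fixed fraction of $\mu_\beta(J)$. This proves (10).

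Iterating from the constant $H=\|f\|_{\rm Lip}$ gives $\int|Q_t^nf|\,d\mu_\beta\lesssim\rho^n\|f\|_{\rm Lip}$. The spectral gap of $Q$ and (9) now give, on all of $I$,

$$
|Q_t^{2n}f|\le Q^n|Q_t^nf|\le\int|Q_t^nf|\,d\mu_\beta+O\bigl(\rho^n|t|\,\|f\|_{\rm Lip}\bigr).
$$

After adjusting $\rho$, this is (8).

## 3. Fractional derivatives of the Feigenbaum measure

### 3.1 Results

Let $\tilde g$ be a $C^2$ unimodal map with a quadratic critical point, infinitely renormalizable by period doubling. Examples are $g$ and the logistic map at the onset of chaos. By Theorem 1 of de Melo and Pinto [20], there is a $C^{1+\epsilon}$ diffeomorphism $h$ of the line, for some $\epsilon>0$, conjugating the critical orbits of $g$ and $\tilde g$. The invariant measure on the attractor of $\tilde g$ is thus $\mu=h_*\mu_0$. We may assume $\epsilon<a_0$ and, after a reflection, $h'>0$.

Let $u(x)=\mu((-\infty,x])$. The Fourier transform of $D^au$ is $-i\,\mathrm{sgn}(k)|k|^{a-1}\hat\mu(k)$. Off the attractor, therefore,

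$$
D^au=c_aX,\qquad X(x)=\int\frac{\mathrm{sgn}(x-y)}{|x-y|^a}\,\mu(dy),\qquad c_a=\frac{\Gamma(a)}{\pi}\sin\frac{\pi a}2 . \tag{11}
$$

The attractor has zero length, and level sets of $D^au$ refer to the function (11). For even integers $a$ this function vanishes.

In I–III, $a>a_0$ is not an even integer and $p=p_\star(a)$.

**I. Power law.** *The image of Lebesgue measure under $D^au$ has a density $P$, continuous for large arguments. There are $\mathcal B,\delta>0$ such that, as $\xi\to\infty$,*

$$
\mathrm{Leb}\{|D^au|>\xi\}=\mathcal B\,\xi^{-p}\bigl(1+O(\xi^{-\delta})\bigr),\qquad
P(\pm\xi)=\tfrac12\,p\,\mathcal B\,\xi^{-p-1}\bigl(1+O(\xi^{-\delta})\bigr).
$$

**II. Universal amplitude ratio.** *The limit*

$$
Z=\lim_{n\to\infty}2^{-np}\sum_{|w|=n}|h(I_w)|^{1-ap}
$$

*exists in $(0,\infty)$. The ratio $\mathcal B/Z$ depends only on $a$, and not on $\tilde g$.*

**III. Finite resolution.** *Let $\psi$ be smooth, supported in $[-1,1]$ and of integral one. Put $u_\ell=u*\ell^{-1}\psi(\cdot/\ell)$, $C=a-\zeta_p'$ and $\sigma^2=-\zeta_p''$. As $\xi\to\infty$, uniformly in $0<\ell\le1$,*

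$$
\mathrm{Leb}\{|D^au_\ell|>\xi\}=\mathcal B\,\xi^{-p}\left[\Phi\!\left(\frac{C\ln(1/\ell)-\ln\xi}{\sigma\sqrt{(\ln\xi)/C}}\right)+o(1)\right],
$$

*where $\Phi$ is the standard normal distribution function.*

**IV. Threshold.** *For $0<a<a_0$, the function $D^au$ is bounded. For $a=a_0$ and $\tilde g=g$, as $\xi\to\infty$,*

$$
\mathrm{Leb}\{|D^{a_0}u|>\xi\}\asymp\exp\left(-\frac{2\ln(1/\gamma)}{c_{a_0}b}\,\xi\right),\qquad
b=\int_{I_1}\Bigl(\tfrac12|g''(0)|\,y^2\Bigr)^{-a_0}\mu_0(dy).
$$

In III, $C\ge\zeta_0/p>0$ by concavity. The proofs show that the cumulative statements also hold when $x$ is restricted to any bounded interval containing the attractor. Dividing by its length gives the probabilities considered in Ref. [2].

### 3.2 Bounds from the dynamical partition

In Sections 3.2, 3.4 and 3.5, the symbols $A,I,I_w,G_w$ stand for their images under $h$. The length estimates in (4) and the sum in (5) remain valid. For any $a>0$, put $d(x)=\mathrm{dist}(x,A)$ and

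$$
V_a(x)=\int\frac{\mu(dy)}{|x-y|^a},\qquad V^{(r)}(x)=\int\frac{\mu(dy)}{(r+|x-y|)^a},
$$

$$
W_w=2^{-|w|}|I_w|^{-a},\qquad S_w=\sum_{v\text{ prefix of }w}W_v .
$$

Prefixes include the empty word and $w$ itself.

Suppose $d(x)\le r\le|I|$. Choose a nearest point $y\in A$, and let $w=w(x,r)$ be the longest word with $y\in I_w$ and $|I_w|\ge r$. Then $|I_w|\asymp r$, and $x$ lies within $|I_w|$ of $I_w$.

Let $y'\in A$, and let $v$ be the longest prefix of $w$ with $y'\in I_v$. Since $|y-y'|\le2|x-y'|$, (4) gives $r+|x-y'|\gtrsim|I_v|$. Hence

$$
V^{(r)}(x)\lesssim S_{w(x,r)}. \tag{12}
$$

Taking $r=d(x)$ gives

$$
|X|\le V_a\lesssim S_w,\qquad -X'=aV_{a+1}\gtrsim\frac{W_w}{|I_w|},\qquad |X''|\le(a+1)\frac{|X'|}{d}. \tag{13}
$$

We shall use repeatedly that

$$
\sum_w|I_w|\,W_w^s\,S_w^q<\infty\quad\text{if }q\ge0,\ \Lambda(s)<0,\ \Lambda(s+q)<0. \tag{14}
$$

Indeed, for $|w|=n$ we have $S_w^q\le(n+1)^q\sum_vW_v^q$. By (4) and (5), these words contribute at most a constant times $(n+1)^q\sum_{k\le n}e^{k\Lambda(s+q)+(n-k)\Lambda(s)}$.

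Three consequences follow.

(a) By (13) and (14), $V_a\in L^q(I)$ for $0<q<p_\star(a)$. Also $d^{-\theta}\in L^1(I)$ for $\theta<\zeta_0$, because $\sum_w|I_w|^{1-\theta}<\infty$.

(b) Since $2^{-|v|}\lesssim|I_v|^{a_0}$, we have $V_a\lesssim d^{\,a_0-a}$ for $a>a_0$, and $V_{a_0}\lesssim1+|\ln d|$. For $a<a_0$ we get $V_a\lesssim1$, which is the first assertion of IV.

(c) On the middle third of $G_w$ we have $d\asymp|I_w|$ and $-X'\gtrsim W_w/|I_w|$. Hence $|X|>cW_w$ on at least half of this middle third, with $c>0$ independent of $w$.

The lower bound (c) holds whatever cancellations occur in (11). It implies

$$
\int_I|X|^p\,dx\gtrsim\sum_w|I_w|W_w^p\asymp\sum_ne^{n\Lambda(p)}=\infty. \tag{15}
$$

### 3.3 The cumulative tail and its amplitude

Here unadorned symbols refer to $\mu_0$, and a superscript $\phi$ refers to its image under a diffeomorphism $\phi$. We include a weight $d^{-\theta}$, needed in Section 3.5. Put

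$$
[y]^s=|y|^s(\mathrm{sgn}\,y)^j,\qquad \Xi=[X]^sd^{-\theta},\qquad z=1-\theta-as.
$$

The parameters range over $p/2\le\mathrm{Re}\,s\le p+\delta_1$ and $-\theta_0\le\theta\le\theta_0$, where $\delta_1,\theta_0>0$ will be chosen small.

*Change of variable.* For a $C^{1+\epsilon}$ diffeomorphism $\phi$ of $I$ onto its image,

$$
\phi(x)-\phi(y)=\phi'(x)(x-y)e^{O(|x-y|^\epsilon)}.
$$

Therefore

$$
X^\phi\circ\phi=\mathrm{sgn}(\phi')\,|\phi'|^{-a}X+O(V_{a-\epsilon}),\qquad d^\phi\circ\phi=|\phi'|\,d\,e^{O(d^\epsilon)}. \tag{16}
$$

On $I_i$ we have $X=\frac12X^{T_i}+O(1)$ and $d=d^{T_i}$. Define remainders by

$$
|T_i'|\,\Xi\circ T_i=(\mathrm{sgn}\,T_i')^j\,2^{-s}|T_i'|^z\,\Xi+R_i,\qquad h'\,\Xi^h\circ h=(h')^z\,\Xi+R_h. \tag{17}
$$

With $\kappa=\min(1,p/4)$, all real $y,y'$ satisfy

$$
|[y]^s-[y']^s|\lesssim|s|\,|y-y'|^\kappa(|y|+|y'|)^{\mathrm{Re}\,s-\kappa}.
$$

This is immediate if $|y-y'|\ge\frac12\max(|y|,|y'|)$, and follows by integrating the derivative otherwise. On $I$ we also have $1\lesssim V_{a-\epsilon}\lesssim V_a$ and $d^\epsilon V_a\le V_{a-\epsilon}$. Thus (16) gives

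$$
|R_0|+|R_1|+|R_h|\lesssim|s|\,d^{-\theta_0}\,V_{a-\epsilon}^\kappa\,V_a^{\,p+\delta_1-\kappa}.
$$

By (a) and Hölder's inequality, the right side is integrable provided

$$
\frac{\theta_0}{\zeta_0}+\frac{\kappa}{p_\star(a-\epsilon)}+\frac{p+\delta_1-\kappa}{p}<1.
$$

This holds for small $\delta_1,\theta_0$, because $p_\star(a-\epsilon)>p$. The nonlocal remainders are therefore integrable beyond the critical exponent.

On the single gap $G$, (b) gives $|\Xi|\lesssim d^{-\theta_0-(p+\delta_1)(a-a_0)}$. By (6), this too is integrable for small $\delta_1,\theta_0$. Consequently

$$
\mathcal E(f)=\int_G\Xi f\,dx+\sum_{i=0,1}\int_IR_i\;f\circ T_i\,dx
$$

is a functional on $C(I)$ of norm $O(|s|)$, holomorphic in $s$ and continuous in $\theta$. The integral $\int_IR_h\,dx$ has the same bound and regularity.

*Renewal equation.* For $\mathrm{Re}\,s\le3p/4$ and small $\theta_0$, the integral $M(f)=\int_I\Xi f\,dx$ converges absolutely by (a). Splitting $I=G\cup I_0\cup I_1$ and using (17), we find

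$$
M(f)=\mathcal E(f)+M(2^{-s}\mathcal L_{z,j}f).
$$

In this range the powers of $2^{-s}\mathcal L_{z,j}$ decay exponentially in the supremum norm, by (5). Iterating and using (17) once more gives

$$
M_j^h(s):=\int_{h(I)}\Xi^h\,dx=\int_IR_h\,dx+\mathcal E\Bigl(\sum_{n\ge0}2^{-ns}\mathcal L_{z,j}^n(h')^z\Bigr). \tag{18}
$$

*Continuation.* Put $\Lambda_\theta(s)=F(1-\theta-as)-s\ln2$, continued analytically near $s=p$. By perturbation theory and $\Lambda'(p)>0$, we can choose $t_1<p/4$ so that the following holds on the square $|\mathrm{Re}\,s-p|,|\mathrm{Im}\,s|\le t_1$, for small $\theta$. The operator $2^{-s}\mathcal L_{z,0}$ has the simple eigenvalue $e^{\Lambda_\theta(s)}$, and the rest of its spectrum lies in a fixed disc of radius less than one. This eigenvalue equals $1$ only at one real point $p_\theta$, which is a simple root and satisfies

$$
\zeta_{p_\theta}=ap_\theta+\theta. \tag{19}
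$$

Let $\rho$ be given by (8) with $at_1$ in place of $t_1$. Decrease $\delta_1<t_1$, and then $\theta_0$, until:

- $\rho e^{\Lambda_\theta(\mathrm{Re}\,s)}<1$ throughout the parameter range;
- $\Lambda_\theta<0$ on $[p/2,p-t_1]$;
- $|p_\theta-p|\le\delta_1/2$.

The series in (18) then converges by (8) if $j=1$ or $|\mathrm{Im}\,s|\ge t_1$. It converges by (5) if $\mathrm{Re}\,s\le p-t_1$. On the remaining part of the strip it is continued by the resolvent.

Since $\|(h')^z\|_{C^\epsilon}\lesssim|s|$, both $M_j^h$ extend to the whole strip and are $O(|s|^3)$ away from $p_\theta$, uniformly in $\theta$. The function $M_1^h$ has no pole. The only possible singularity of $M_0^h$ has principal part $p_\theta B_\theta/(p_\theta-s)$, where

$$
B_\theta=\frac{\mathcal E(e_\beta)}{p_\theta\,\Lambda_\theta'(p_\theta)}\int(h')^\beta\,d\nu_\beta,\qquad \beta=1-\theta-ap_\theta. \tag{20}
$$

Here $\mathcal E$ is evaluated at $s=p_\theta$, $j=0$. The coefficient $B_\theta$ is continuous in $\theta$.

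*Inversion.* Let $N_\pm(\xi,\theta)$ be the integral of $(d^h)^{-\theta}$ over $\{x\in h(I):\pm X^h>\xi\}$. Its Mellin transform in $\xi$ is $(M_0^h\pm M_1^h)/(2s)$.

Take a smooth probability density $\chi$ supported in $[0,1]$, and put $\hat\chi(s)=\int e^{sv}\chi(v)\,dv$. For $0<|\eta|\le1$, Mellin inversion gives

$$
\int\chi(v)N_\pm(\xi e^{-\eta v},\theta)\,dv=\frac1{2\pi i}\int_{\mathrm{Re}\,s=p/2}\frac{M_0^h\pm M_1^h}{2s}\,\hat\chi(\eta s)\,\xi^{-s}\,ds.
$$

Since $|\hat\chi(\eta s)|\lesssim|\eta s|^{-4}$, we may move the line to $\mathrm{Re}\,s=p+\delta_1$. The right side becomes

$$
\xi^{-p_\theta}\bigl(\tfrac12B_\theta+O(|\eta|)\bigr)+O(\eta^{-4}\xi^{-p-\delta_1}).
$$

By monotonicity, $N_\pm(\xi,\theta)$ lies between the averages with $\eta=\xi^{-\delta}$ and $\eta=-\xi^{-\delta}$. Taking $\delta=\delta_1/10$, we obtain

$$
N_\pm(\xi,\theta)=\xi^{-p_\theta}\bigl(\tfrac12B_\theta+O(\xi^{-\delta})\bigr),\qquad\text{uniformly in }|\theta|\le\theta_0. \tag{21}
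$$

By (b), the exterior of $h(I)$ would add $O(\xi^{-(1-\theta)/(a-a_0)})=O(\xi^{-p-\delta_1})$. So (21) also holds on the whole line.

If $B_0$ vanished, (21) would give $X^h\in L^p(h(I))$, contradicting (15). Hence $B_0>0$. This proves the cumulative part of I, with $\mathcal B=|c_a|^pB_0$.

*The amplitude.* Let $\beta=1-ap$, so that $e^{F(\beta)}=2^p$. For each word $v$ of length $k$, choose $x_v\in I_v$. Uniformly in $w$,

$$
|h(I_{wv})|^\beta=|(h\circ T_w)'(x_v)|^\beta\,|I_v|^\beta\bigl(1+O(\gamma^{k\epsilon})\bigr).
$$

The sum of the first factor on the right over $|w|=n$ is $\mathcal L_{\beta,0}^n(h')^\beta$, evaluated at $x_v$. Thus the upper and lower limits of the sequence in II are both

$$
\bigl(1+O(\gamma^{k\epsilon})\bigr)\int(h')^\beta d\nu_\beta\;\cdot\;2^{-kp}\sum_{|v|=k}e_\beta(x_v)|I_v|^\beta .
$$

The last factor is independent of $h$, and is $\asymp1$ by (5). Letting $k\to\infty$ shows that $Z$ exists and is a fixed positive multiple of $\int(h')^\beta d\nu_\beta$. Since $\mathcal E$ does not depend on $h$, comparison with (20) proves II.

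### 3.4 The density

Take a Whitney partition of unity $(\chi_J)$ on $\mathbb R\setminus A$. Thus the supports lie in closed intervals $J$ of bounded overlap, $d\asymp|J|$ on $J$, and $|\chi_J'|\lesssim1/|J|$. Since $X'<0$, the image of $\chi_J\,dx$ under $X$ has the compactly supported $C^1$ density

$$
P_J=(\chi_J/|X'|)\circ(X|_J)^{-1}.
$$

The density of $X$ is $P_X=\sum_JP_J$. Because $|X|\le d^{-a}$, only intervals on which $d\le|I|$ contribute at large arguments.

To each such $J$ assign the word $w=w(x,d(x))$, where $x$ maximizes $V_a$ on $J$. Each word is assigned boundedly many times. By (13), $P_J$ is supported in $|\xi|\lesssim S_w$ and satisfies

$$
\|P_J\|_\infty\lesssim|I_w|W_w^{-1},\qquad \|P_J'\|_\infty\lesssim|I_w|W_w^{-2}.
$$

By (7) and convexity, there is $\eta\in(0,1)$ with $\Lambda<0$ on $[-1-\eta,p)$. By (14), the series $\sum P_J$ converges uniformly. For large $\xi$, for $\xi'\ge\xi$ and for $0\le q<p+1+\eta$, it also gives

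$$
\frac{|P_X(\pm\xi')-P_X(\pm\xi)|}{|\xi'-\xi|^\eta}\lesssim\sum_{S_w\gtrsim\xi}|I_w|W_w^{-1-\eta}\lesssim\xi^{-q}. \tag{22}
$$

By (21) with $\theta=0$, the mean of $P_X(\pm\,\cdot)$ over $[\xi,\xi+\xi^{1-\delta/2}]$ is

$$
\tfrac12\,pB_0\,\xi^{-p-1}\bigl(1+O(\xi^{-\delta/2})\bigr).
$$

Take $q=p+1+\eta-\eta\delta/4$ in (22). Then $P_X(\pm\xi)$ differs from this mean by $O(\xi^{-p-1-\eta\delta/4})$. Rescaling by $c_a$ and decreasing $\delta$ completes the proof of I.

### 3.5 Finite resolution

We first locate the scales that produce the tail. Choose $x$ uniformly in $\{|X|>\xi\}$. By (21),

$$
\langle d^{-\theta}\rangle=(B_\theta/B_0)\,\xi^{\,p-p_\theta}\bigl(1+O(\xi^{-\delta})\bigr)
$$

uniformly for small $\theta$. Differentiating (19) twice gives

$$
p-p_\theta=\frac{\theta}{C}+\frac{\sigma^2\theta^2}{2C^3}+O(\theta^3).
$$

Take $\theta$ of order $(\ln\xi)^{-1/2}$. It follows that the moment generating function of

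$$
\frac{C\ln(1/d)-\ln\xi}{\sigma\sqrt{(\ln\xi)/C}} \tag{23}
$$

converges to that of a standard normal variable. Its distribution function therefore converges uniformly to $\Phi$.

In particular, the conditional probability that $\ln d$ lies in a window of fixed width tends to zero, uniformly in the position of the window. The gaps $G_v$ are disjoint, so (c) gives

$$
\sum_{r\le|I_v|<2r,\ W_v>\xi}|I_v|\le\varepsilon(\xi)\,\xi^{-p}\quad\text{for all }r,\xi>0, \tag{24}
$$

where $\varepsilon$ is bounded and tends to zero at infinity.

We deduce that

$$
\sup_{r>0}\ \mathrm{Leb}\{d\le r,\ V^{(r)}>\xi\}=o(\xi^{-p}). \tag{25}
$$

For large $\xi$ the set is empty unless $r\le|I|$. Let $x$ belong to it. Each class $2^ir\le|I_v|<2^{i+1}r$, $i\ge0$, contains boundedly many prefixes $v$ of $w(x,r)$. By (12), some such prefix satisfies $W_v>c\xi/(1+i)^2$.

Put $\theta=\zeta_0/2$. The points $x$ for which $w(x,r)$ extends a given $v$ of class $i$ have total length at most a constant times

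$$
\sum_{w\text{ extends }v,\ |I_w|\asymp r}|I_w|\ \lesssim\ r^\theta\sum_{w\text{ extends }v}|I_w|^{1-\theta}\ \lesssim\ 2^{-i\theta}|I_v|.
$$

By (24), the measure in (25) is therefore at most a constant times

$$
\xi^{-p}\sum_{i\ge0}2^{-i\theta}(1+i)^{2p}\,\varepsilon\bigl(c\xi/(1+i)^2\bigr).
$$

Dominated convergence proves (25).

Now let $X_\ell=D^au_\ell/c_a$. This is the convolution of $\mu$ with a kernel of the form $\ell^{-a}K(\cdot/\ell)$. The function $K$ is bounded, since its Fourier transform is integrable, and it is $O(|x|^{-a})$ at infinity. Hence $|X_\ell|\lesssim V^{(2\ell)}$.

Where $d\ge2\ell$, the mean value theorem gives $|X_\ell-X|\lesssim\ell V_{a+1}\le(\ell/d)V_a$. Put $r_k=2^{k+1}\ell$, and let $k\ge0$ be the least integer with $d(x)<r_k$. The two bounds combine into

$$
|X_\ell-X\mathbf 1_{\{d\ge2\ell\}}|\lesssim2^{-k}V^{(r_k)}.
$$

Fix $\eta\in(0,1)$ and sum (25) over $k$, at levels proportional to $2^k\eta\xi$. The left side above then exceeds $\eta\xi$ only on a set of measure $o(\xi^{-p})$, uniformly in $\ell$.

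Up to this error, $\mathrm{Leb}\{|X_\ell|>\xi\}$ lies between the measures of the two sets

$$
\{|X|>(1\pm\eta)\xi,\ d\ge2\ell\}.
$$

These are given by (21) and the normal limit of (23). Multiplying $\xi$ or $\ell$ by a fixed constant changes the value of $\Phi$ in III by $o(1)$, uniformly in $\ell$. Letting $\eta\to0$ proves III.

### 3.6 The threshold order

Let $\mu=\mu_0$, $a=a_0$ and $V=V_{a_0}$, so that $\gamma^{2a}=1/2$. Put $\lambda_0=2\ln(1/\gamma)/b$. We must show that $\mathrm{Leb}\{|X|>\xi\}\asymp e^{-\lambda_0\xi}$.

Equation (2) gives $T_1^k(g(y))=g(\gamma^ky)$ for $y\in[0,1]$. Also $T_0=g\circ T_1$. Hence $|I_{1^k}|\asymp\gamma^{2k}$ and

$$
\int_{I_{1^k0}}\frac{\mu_0(dy)}{(1-y)^a}=2^{-k}\int_{I_1}\frac{\mu_0(dy)}{(1-g(\gamma^ky))^a}=b+O(\gamma^{2k}).
$$

Let $x\in I_{1^n}$ or $0<x-1\le\gamma^{2n}$. For $k<n$, replacing $1-y$ by $x-y$ changes the first integral by $O(\gamma^{2(n-k)})$. Summing over $k<n$ gives

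$$
\int_{A\setminus I_{1^n}}\frac{\mu_0(dy)}{(x-y)^a}=bn+O(1). \tag{26}
$$

*Lower bound.* On the middle third of $G_{1^n}$, the mass in $I_{1^n}$ contributes $O(1)$ to $X$. Thus $X=bn+O(1)$ on a set of length $\asymp\gamma^{2n}=e^{-\lambda_0bn}$, as required.

*Upper bound.* In the same way, (26) gives

$$
V(1+t)=\lambda_0^{-1}\ln(1/t)+O(1),\qquad 0<t\le1. \tag{27}
$$

From (3), (26) and the linearity of $T_0$, we have on $I$

$$
V\circ T_1^n\le V+bn+O(1),\qquad V\circ T_0\le2^{-1/2}V+O(1). \tag{28}
$$

The left endpoint of $I$ and the two endpoints of $G$ are the points $T_w(1)$ with $w=0,00,10$. Each of these words contains a zero, so $|T_w'|\ge\gamma^{2|w|-1}$. If $x\notin I_w$ is at a small distance $t$ from $T_w(1)$, then $|x-T_wy|\ge\gamma^{2|w|-1}(1+t-y)$ for $y\in I$. Therefore

$$
V(x)\le2^{-1/2}V(1+t)+O(1). \tag{29}
$$

By (27) and (29), the exterior of $I$ contributes $O(e^{-\lambda_0\xi})$ to the tail.

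Let $\lambda_*$ be the supremum of those $\lambda$ for which $e^{\lambda V}\in L^1(I)$. It is positive by (a) and (b). By (27)–(29), $e^{\lambda V}$ is integrable on $U=I_0\cup G$ whenever $\lambda<\sqrt2\min(\lambda_*,\lambda_0)$.

The sets $T_1^nU$, $n\ge0$, partition $I\setminus\{1\}$. So (28) gives, for $\lambda>0$,

$$
\int_Ie^{\lambda V}dx\lesssim\sum_{n\ge0}e^{(\lambda-\lambda_0)bn}\int_Ue^{\lambda V}dx.
$$

It follows that $\lambda_*\ge\min(\lambda_0,\sqrt2\lambda_*)$, and hence $\lambda_*\ge\lambda_0$.

We may now fix $\lambda\in(\lambda_0,\sqrt2\lambda_0)$ and apply Markov's inequality on $U$:

$$
\mathrm{Leb}\{x\in I:V>\xi\}\lesssim\sum_{n\ge0}e^{-\lambda_0bn}\min\bigl(1,e^{-\lambda(\xi-bn)}\bigr)\lesssim e^{-\lambda_0\xi}.
$$

Since $|X|\le V$, this proves IV.

## 4. Concluding remarks

For the Feigenbaum map, the tail of $D^au$ is now determined at every positive order. The derivative is bounded below $a_0$, has an exponential tail at $a_0$, and has the power tail predicted by (1) above $a_0$, except at the even integers, where it vanishes almost everywhere.

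Statement III gives the multifractality parameter a precise meaning. With $n$ octaves of resolution, the power law extends to $\log_2\xi\approx nC(a)$ and fades over a range of $\ln\xi$ of order $\sigma\sqrt n$. In this asymptotic picture, the empirical criterion $nC(a)\ge10$ of Refs. [1, 2] asks for about three decades in $\xi$.

Our proof does not give the best exponent $\delta$, and at $a_0$ it determines the tail only up to constant factors. It also relies on the gaps of the attractor, both to separate the two branches and to rule out cancellation. The random multiplicative processes of Ref. [1] have no such gaps and are not covered.
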